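\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\d{\partial}
\def\e{\epsilon}
\def\A{\mathcal A}
\def\R{\mathbb R}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title{Viscous conservation laws with one symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a scalar viscous conservation law which commutes with a single nontrivial flow is integrable, and that its normal form is determined at all orders by the viscous central invariant, which can be prescribed arbitrarily. Arsie, Lorenzoni and Moro conjectured this uniqueness assuming that all the symmetries of the Hopf equation survive. Our result is effective: commutativity up to the order $3k/2$ determines the normal form up to the order $k$, and the factor $3/2$ cannot be replaced by any number smaller than $9/8$.

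We also decide whether one symmetry implies integrability for general perturbations of the Hopf equation. It does whenever the quasilinear part is nontrivial, with no conservative or Hamiltonian assumption. Without this condition no finite number of symmetries suffices.
\end{abstract}

\section{Introduction}
In Dubrovin's perturbative approach \cite{D} one looks for the formal equations
\begin{equation}\label{eq}
u_t=X=2uu_x+\e\,[a(u)u_{xx}+b(u)u_x^2]+O(\e^2)
\end{equation}
that inherit the symmetries $u_\tau=f'(u)u_x$ of the Hopf equation. The equation is called integrable if, for \emph{every} function $f$, it commutes with a flow
\begin{equation}\label{sym}
u_\tau=Y=f'(u)u_x+O(\e).
\end{equation}
Arsie, Lorenzoni and Moro \cite{ALM} considered the viscous conservation laws
\begin{equation}\label{law}
u_t=\d_x\omega,\qquad \omega=u^2+\e\,a(u)u_x+O(\e^2),
\end{equation}
with $a\neq0$. Imposing commutativity for all $f$ up to the order $\e^5$, they found that the normal form is parameterized by the \emph{viscous central invariant} $a(u)$ alone \cite[Theorem 4.1]{ALM}. They report a verification up to $O(\e^{12})$ by Ekstrand, and they conjecture the statement at all orders \cite[Conjecture 4.2]{ALM}. They give complete hierarchies for constant and for linear $a$. For equations \eqref{eq} that are not in conservative form, a classification by two functions was conjectured in \cite{LZ}. The dispersive case is studied in \cite{ALM2,BR}, and its tau-symmetric Hamiltonian subcase has recently been classified at nonzero dispersion in \cite{HI}.

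These classification problems assume a whole hierarchy. Fokas \cite{F} conjectured that, for a scalar equation, one higher symmetry already implies infinitely many. Sanders and Wang \cite{SW} proved this for homogeneous polynomial equations of positive weight, while for systems one symmetry is not enough \cite{BSW}. Liu and Zhang \cite[Section 5]{LZ} carried the conjecture over to the formal equations \eqref{eq}, which are neither homogeneous nor of finite order.

We call the flow \eqref{sym} \emph{nontrivial} if $f'''\ne0$ on a dense set. For analytic $f$ this only excludes the leading terms of the linear combinations of $X$ and $u_x$. Our results are the following.
\begin{itemize}
\item For every function $a(u)$ we construct an integrable conservation law \eqref{law} (Theorem \ref{exist}). Every viscous conservation law with \emph{one} nontrivial symmetry is Miura equivalent to one of these. If the two flows commute only up to the order $\lfloor 3k/2\rfloor$, the conclusion holds up to the order $k$ (Theorem \ref{main}). One symmetry also suffices for the classification of the viscous equations \eqref{eq} by the two functions $a,b$ (Corollary \ref{two}).
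\item One nontrivial symmetry implies integrability for every equation \eqref{eq} with nontrivial quasilinear part, viscous or not (Theorem \ref{fokas}).
\item For equations with trivial quasilinear part this is false. The functions $f$ that give symmetries can form the solution space of any monic linear ordinary differential equation satisfied by $1,u,u^2$ (Theorem \ref{counter}).
\item In the computations of \cite{ALM} each order of the normal form is fixed by commutativity at the next order. This fails at the order $\e^8$, and the delay grows linearly with the order, even if all $f$ are used (Theorem \ref{delay}). We do not determine the best factor, which lies between $9/8$ and $3/2$.
\end{itemize}

We use the symbolic calculus of Gel'fand and Dikii \cite{GD} and the divisibility argument of Sanders and Wang \cite{SW}, see also \cite{MN}. A comparison of two hierarchies through their discrepancy of lowest weight, linearized at the first two KdV flows, appears in \cite{HI}. The counterexamples are built from quasi-Miura transformations \cite{BGI,LZ}.

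Section 2 contains the definitions and the algebraic tools. The hierarchies are constructed in Section 3 and the classification is proved in Section 4. Section 5 treats general quasilinear parts, and Section 6 contains the counterexamples.

\section{Commuting flows and normal forms}
\subsection{Flows and currents}
Functions of $u$ are real and smooth on an open interval $I$. We write $u_s=\d_x^su$ and $\A=C^\infty(I)[u_1,u_2,\dots]$, with $\deg u_s=s$, and we put
\[
D_P=\sum_{s\ge0}(\d_x^sP)\frac{\d}{\d u_s},\qquad [P,Q]=D_PQ-D_QP .
\]
A \emph{flow} is an element of $\A[[\e]]$ whose coefficient of $\e^k$ has degree $k+1$. In a \emph{current} this coefficient has degree $k$. Currents carry the Lie bracket of \cite{AL,ALM},
\[
\{\alpha,\beta\}=D_{\d_x\beta}\,\alpha-D_{\d_x\alpha}\,\beta,\qquad [\d_x\alpha,\d_x\beta]=-\d_x\{\alpha,\beta\}.
\]
Both brackets extend to $\A[u_1^{-1}]$. Two flows \emph{commute up to the order $N$} if their bracket is $O(\e^{N+1})$. Miura transformations are the substitutions $u\to u+\sum_{k\ge1}\e^kF_k$, with $F_k\in\A$ of degree $k$. They do not change $a$ and $b$ in \eqref{eq}, because $[uu_1,F_1]=0$.

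\begin{definition}
We denote by $\Sigma(X)$ the space of functions $f$ for which \eqref{eq} commutes with some flow \eqref{sym}. The equation is integrable if $\Sigma(X)=C^\infty(I)$.
\end{definition}

The law \eqref{law} is in \emph{normal form} if the terms of $\omega$ of order $\ge2$ do not contain $u_1$. By \cite[Theorem 3.2]{ALM} this is achieved by successive transformations $u\to u+\e^k\d_x\beta_k$, $k\ge2$, each of which removes $u_1$ at the order $k$ and preserves the lower orders.

We order the monomials of a given degree lexicographically, comparing first the exponents of the highest derivatives. The next lemma is essentially \cite[Lemma 3.2]{LZ}.

\begin{lemma}\label{lead}
Let $0\neq P\in\A[u_1^{-1}]$ have degree $d\ge2$. Then $[uu_1,P]\neq0$, and its leading monomial is $u_1$ times that of $P$. Every element of $\A$ of degree $d+1$ can be written uniquely as $[uu_1,P]+R$, with $P,R\in\A$ of degrees $d,d+1$ and $R$ free of $u_1$.
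\end{lemma}
\begin{proof}
We have
\[
[uu_1,P]=\sum_{s\ge1}\bigl(\d_x^s(uu_1)-uu_{s+1}\bigr)\frac{\d P}{\d u_s}-u_1P .
\]
The coefficient in the sum is $u_1^2$ for $s=1$. For $s\ge2$ it is $(s+1)u_1u_s$ plus a polynomial in $u_2,\dots,u_{s-1}$. So a monomial with $l$ factors other than $u_1$ is multiplied by $(d+l-1)u_1$, up to lower monomials. Both claims follow by triangularity.
\end{proof}

In particular a symmetry is determined by its leading term. The lemma also holds when the coefficients are formal power series.

\begin{lemma}\label{ode}
The space $\Sigma(X)$ is the common kernel of a family of linear ordinary differential operators $\mathcal L_i$ with smooth coefficients. If the coefficients of $X$ are replaced by their Taylor series at a point, the same holds for formal series $f$, with the Taylor expansions of the $\mathcal L_i$.
\end{lemma}
\begin{proof}
Applying Lemma \ref{lead} order by order, we find for each $f$ a unique flow \eqref{sym} such that $[X,Y]$ is free of $u_1$. Any symmetry with this leading term equals $Y$. The coefficients of $[X,Y]$ are linear differential expressions $\mathcal L_if$, and the construction commutes with Taylor expansion.
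\end{proof}

\subsection{Expansion at a point}
Fix $u_*\in I$, put $v=u-u_*$, expand all coefficients in Taylor series and set $\e=1$. The order in $\e$ can be read off from the degree. Flows become formal power series in $v_0=v,v_1,v_2,\dots$ without constant term. The \emph{length} of a monomial is the number of its factors, including the factors $v$.

The part of length $n$ of a series $P$ is encoded by its \emph{symbol} $P_n$, according to the rule
\[
v_{s_1}\cdots v_{s_n}\mapsto\sum_{\sigma\in S_n}\xi_{\sigma(1)}^{s_1}\cdots\xi_{\sigma(n)}^{s_n}.
\]
This is a linear bijection onto the ring $\Lambda_n=\R[[e_1,\dots,e_n]]$ of symmetric series, where the $e_i$ are the elementary symmetric polynomials. The bracket with a linear expression of symbol $\phi(\xi)$ multiplies $P_n$ by
\[
G_n^\phi=\phi(\xi_1)+\dots+\phi(\xi_n)-\phi(\xi_1+\dots+\xi_n).
\]
If $X_1=\phi$ and $Z_1=\zeta$, then $[X,Z]_1=0$ and
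\begin{align}
[X,Z]_2&=G_2^\phi Z_2-G_2^\zeta X_2,\label{quad}\\
[X,Z]_3&=G_3^\phi Z_3-G_3^\zeta X_3\notag\\
&\quad+\sum_{\rm cyclic}\bigl(X_2(\xi_1,\xi_2)Z_2(\xi_1+\xi_2,\xi_3)-Z_2(\xi_1,\xi_2)X_2(\xi_1+\xi_2,\xi_3)\bigr).\label{cub}
\end{align}
We write $G_n^{(j)}$ when $\phi=\xi^j$. With $e_i=0$ for $i>n$, Newton's formulas give
\begin{equation}\label{newton}
\begin{gathered}
G_n^{(2)}=-2e_2,\qquad G_n^{(3)}=3(e_3-e_1e_2),\\
G_n^{(5)}=\tfrac53(e_1^2-e_2)G_n^{(3)}+5(e_5-e_1e_4).
\end{gathered}
\end{equation}
Thus $G_n^{(2)}\nmid G_n^{(3)}$ for $n\ge3$, and $G_n^{(3)}\nmid G_n^{(5)}$ for $n\ge4$.

Let $c_j(u)$ be the coefficient of $\e^{j-1}u_j$ in $X$, so that $c_2=a$. These functions form the \emph{quasilinear part} of $X$ \cite{ALM2}. Suppose that $f'''(u_*)\ne0$ and that $c=c_m(u_*)\ne0$, with $m\ge2$ minimal. We subtract $2u_*u_1$ from $X$ and replace $Y$ by a constant linear combination of $Y$, $X$ and $u_1$, so that their terms of degree one become
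\begin{equation}\label{norm}
2vv_1\qquad\text{and}\qquad\bigl(3v^2+O(v^3)\bigr)v_1 .
\end{equation}
Define the \emph{weight} by $\wt v_s=s+m-1$. Then $\wt[P,Q]=\wt P+\wt Q-(m-1)$ for homogeneous $P,Q$.

\begin{lemma}\label{low}
If $[X,Y]$ has no terms of weight $\le4m-2$, the parts of lowest weight of $X$ and $Y$ commute and have the form
\[
X^0=2vv_1+c\,v_m,\qquad Y^0=3v^2v_1+(\text{terms of length }2)+\tilde c\,v_{2m-1},\quad \tilde c\ne0 .
\]
\end{lemma}
\begin{proof}
All the other monomials of $X$ have weight $\ge2m$. Since $\wt Y^0\le3m-2$, the hypothesis gives $[X^0,Y^0]=0$. The part of $Y^0$ of lowest degree commutes with $vv_1$, so it has degree one by Lemma \ref{lead}. By \eqref{norm} it is $3v^2v_1$, and $\wt Y^0=3m-2$. This gives the stated form. If $n$ is the least length occurring in $Y^0$, then $G_n^{(m)}Y^0_n=0$, whence $n=1$.
\end{proof}

\section{Arbitrary viscous central invariants}
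\begin{theorem}\label{exist}
For every $a\in C^\infty(I)$ there are currents
\[
K_f=f+\tfrac{\e}{2}\,af''u_1+O(\e^2),\qquad f\in C^\infty(I),
\]
such that $\{K_f,K_g\}=0$ for all $f,g$. Their coefficients are universal polynomials in the $u_s$ $(s\ge1)$, $a^{(i)}$ and $f^{(i)}$. These are linear in $f$, and have weight zero if $\wt u_s=s+1$ and $\wt a^{(i)}=\wt f^{(i)}=-i$. For constant $a$ one has $K_{u^n}=(u+\e a\d_x)^n1$.
\end{theorem}

\begin{proof}
Consider the maps $\mu:C^\infty(I)\to\A[[\e]]$ of the form $\mu(g)=\sum_{j\ge0}\mu_j\,g^{(j)}(u)$, with finitely many $j$ at each order in $\e$. The elements of $\A[[\e]]$ and the derivations $D_P$ act on the values of $\mu$. A function $h$ also acts on the argument, by $(M_h\mu)(g)=\mu(hg)$, and $M_h$ commutes with the former operators. For the identity function we have $((M_{\rm id}-u)\mu)_j=(j+1)\mu_{j+1}$. Hence the equation
\begin{equation}\label{mu}
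(M_{\rm id}-u)\mu=\e M_a\d_x\mu
\end{equation}
can be solved order by order, and has exactly one solution with a prescribed value of $\mu(1)=\mu_0$.

Let $\mu$ be the solution with $\mu(1)=1$. Define $\nu$ by $(M_{\rm id}-u)\nu=\e\d_x\mu$ and $\nu(1)=0$, and put
\begin{equation}\label{K}
K_f=f+\frac{a\,\nu(f)}{1-\nu(a)} .
\end{equation}
By induction, the coefficients of $\e^k$ in $\mu_j$ and $\nu_j$ are universal polynomials of degree $k$ and weight $j$. Moreover $\nu(f)=\frac\e2f''u_1+O(\e^2)$, and $\nu_1=0$, so that $K_{\rm id}=u$.

The relation $\{K_f,K_g\}=0$ is a family of polynomial identities in the derivatives of $a,f,g$. It is therefore enough to prove it when $a$ has no zeros. In that case $M_{1/a}\mu-\nu$ is annihilated by $M_{\rm id}-u$, so $\mu(f/a)=\nu(f)+\mu(1/a)f$. Taking $f=a$ gives $1-\nu(a)=a\,\mu(1/a)$, and \eqref{K} becomes
\begin{equation}\label{ratio}
K_f=\mu(f/a)/\mu(1/a).
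\end{equation}
Write $D^f=D_{\d_xK_f}$ and $T_f=\e D^f-M_{1/a}(M_f-K_f)$. Then
\begin{equation}\label{curv}
[T_f,T_g]=\e^2[D^f,D^g]-\e\{K_f,K_g\}M_{1/a}.
\end{equation}
Equation \eqref{mu} says that $T_{\rm id}\mu=0$. Since $D^{\rm id}=\d_x$ and $\{K_f,u\}=0$, the operator $T_f$ commutes with $T_{\rm id}$. So $T_f\mu$ solves \eqref{mu}, and $(T_f\mu)(1)=0$ by \eqref{ratio}. By uniqueness $T_f\mu=0$ for all $f$. Apply \eqref{curv} to $\mu$ and evaluate at the function $1$. We get $\{K_f,K_g\}\,\mu(1/a)=0$, and $\mu(1/a)$ is invertible.

For constant $a$ we have $K_f=\mu(f)$, and \eqref{mu} gives the last claim.
\end{proof}

\begin{remark}\rm
The construction is suggested by the relation
\[
\sum_i\exp\frac{xw_i+\tau f(w_i)-\varphi}{\e\,a(w_i)}=1,\qquad u=\varphi_x,
\]
which for constant $a$ is the Cole--Hopf formula. The map $\mu$ imitates the measure that gives to $w_i$ a mass equal to the $i$-th summand.
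\end{remark}

\section{Classification results}
Let $\omega^a$ be the normal form of the current $K_{u^2}=u^2+\e au_1+\dots$. By Theorem \ref{exist} the law $u_t=\d_x\omega^a$ is integrable.

\begin{theorem}\label{main}
Let \eqref{law} be in normal form, with $a\ne0$ on a dense subset of $I$.
\begin{enumerate}
\item Suppose that it commutes with one nontrivial flow up to the order $N\ge3$. Then every monomial $u_{s_1}\cdots u_{s_l}$ with $s_1+\dots+s_l+l\le N$ has the same coefficient in $\omega$ and in $\omega^a$. In particular
\[
\omega=\omega^a+O(\e^{k+1})\qquad\text{whenever }\lfloor3k/2\rfloor\le N .
\]
\item If it has one nontrivial symmetry, then $\omega=\omega^a$ and the law is integrable. Two such laws are Miura equivalent if and only if they have the same viscous central invariant.
\end{enumerate}
\end{theorem}

The symmetry is not assumed to be a conservation law. We first solve the linearized problem at the Burgers hierarchy. In this section $m=2$, so $\wt v_s=s+1$. For a constant $c\ne0$ the flows $B_n=\d_x(v+c\,\d_x)^n1$ commute, and $\wt B_n=n+1$.

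\begin{lemma}\label{cocycle}
Let $P,Q$ be polynomials of weights $p\ge4$ and $p+1$ such that $[B_2,Q]=[B_3,P]$. Suppose that all the terms of $P$ have degree $\ge3$ and all those of $Q$ have degree $\ge2$. Then $P=[B_2,S]$ and $Q=[B_3,S]$, where all the terms of $S$ have degree $\ge2$.
\end{lemma}

\begin{proof}
Let $H$ be the space of all pairs of weights $(p,p+1)$ with $[B_2,Q]=[B_3,P]$, with no condition on the degrees, modulo the pairs $dS=([B_2,S],[B_3,S])$ with $\wt S=p-2$.

We claim that $\dim H\le3$. By homogeneity, $P_1=0$, $Q_1=0$ and $e_2\mid P_2$ are three linear conditions. Assume that they hold, and let $n\ge2$ be the least length occurring in $(P,Q)$. Then $G_n^{(2)}Q_n=c\,G_n^{(3)}P_n$. So $e_2$ divides $P_n$, by assumption if $n=2$ and by \eqref{newton} if $n\ge3$. Subtracting $dS$ with $S_n=P_n/(c\,G_n^{(2)})$ removes both $P_n$ and $Q_n$. The lengths are bounded by $p+1$, so repeating this step reduces the pair to zero. The claim follows.

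Next we exhibit three elements of $H$. The first two are $z_1=(B_{p-1},0)$ and $z_2=(0,B_p)$. The third, $z_3$, is the derivative at $\lambda=0$ of the commuting pair $(\d_xK_{v^2},\d_xK_{v^3})$ associated with $a=c+\lambda v^{p-3}$. By Theorem \ref{exist} it has weights $(p,p+1)$ and no terms of degree one, and its first component begins with $\d_x(v^{p-3}v_1)$.

Suppose that a combination
\[
\gamma_1z_1+\gamma_2z_2+\gamma_3z_3+dS
\]
satisfies the conditions on the degrees in the statement. Subtracting a multiple of $B_{p-3}$ from $S$, we may assume that $S$ equals $\gamma v^{p-2}$ plus terms of degree $\ge2$. The part of degree two of $[B_2,S]$ is then $-c\gamma(p-2)(p-3)v^{p-4}v_1^2$. It must be a total derivative, because the components of the $z_i$ are. Hence $\gamma=0$. The terms of degree one now give $\gamma_1=\gamma_2=0$, and those of degree two in the first component give $\gamma_3=0$.

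Applied to a vanishing combination, this shows that $z_1,z_2,z_3$ are independent in $H$, hence a basis. Applied to the expansion of $(P,Q)$ in this basis, it proves the lemma.
\end{proof}

\begin{proposition}\label{rigid}
Let $X,\tilde X$ be of the form \eqref{eq}, with the same $a$ and $b$. Suppose that $X-\tilde X$ is either free of $u_1$, or the derivative of a current free of $u_1$. Let $X,\tilde X$ commute up to the order $N\ge3$ with flows $Y,\tilde Y$ respectively, both with leading term $f'u_1$. If $a(u_*)f'''(u_*)\ne0$, the expansion of $X-\tilde X$ at $u_*$ has no terms of weight $\le N+1$.
\end{proposition}

\begin{proof}
Normalize both pairs as in \eqref{norm}, using the same constants, and put $c=a(u_*)$. The terms of $[X,Y]$ and $[\tilde X,\tilde Y]$ have degree $\ge N+3$ and length $\ge2$, hence weight $\ge N+5$. By Lemmas \ref{low} and \ref{lead}, the parts of lowest weight of both pairs are $B_2$ and $B_3$.

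Let $p\ge4$ be minimal such that the part $P$ of weight $p$ of $X-\tilde X$ and the part $Q$ of weight $p+1$ of $Y-\tilde Y$ are not both zero. Suppose that $p\le N+1$. The terms of weight $p+3$ in
\[
[X,Y]-[\tilde X,\tilde Y]=[X,Y-\tilde Y]+[X-\tilde X,\tilde Y]
\]
give $[B_2,Q]=[B_3,P]$. By Lemma \ref{cocycle}, $P=[B_2,S]$, where $S\neq0$ has only terms of degree $\ge2$. By Lemma \ref{lead}, $P\ne0$ and the leading monomial of its part of lowest degree contains $v_1$.

This is impossible if $P$ is free of $v_1$. It is also impossible if $P=\d_x\rho$ with $\rho$ free of $v_1$. Indeed, in each degree the leading monomial of $\d_x\rho$ is obtained from that of $\rho$ by differentiating the highest derivative, so it does not contain $v_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{rigid} to $X=\d_x\omega$ and to the integrable flow $\tilde X=\d_x\omega^a$. At each point where $af'''\ne0$, the expansion of $\omega-\omega^a$ has no terms of weight $\le N$. So the coefficient of $u_{s_1}\cdots u_{s_l}$ vanishes at that point if $\sum(s_i+1)\le N$. Such points are dense, hence the coefficient vanishes on $I$. In a normal form, a monomial of degree $k\ge2$ has $l\le k/2$ factors. This proves the first part. The second follows by letting $N\to\infty$, since $a$ is a Miura invariant.
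\end{proof}

\begin{corollary}\label{two}
For all functions $a,b$, with $a$ nowhere zero, there is an integrable equation \eqref{eq}. Every equation \eqref{eq} with the same $a,b$ and with one nontrivial symmetry is Miura equivalent to it.
\end{corollary}
\begin{proof}
Choose $w(u)$ with $w'>0$ and $(aw')'=bw'$. In the variable $w$, equation \eqref{eq} reads $w_t=\d_x(g(w)+\e aw_x)+O(\e^2)$, where $g'(w(u))=2u$. Up to $O(\e^2)$ this is the flow $\d_xK_g$ associated with the function $2a/g''$. Written in the variable $u$, that flow is the required integrable equation. By Lemma \ref{lead}, Miura transformations remove $u_1$ from all the terms of order $\ge2$ of any equation \eqref{eq} (see \cite[Theorem 3.8]{LZ}). Now apply Proposition \ref{rigid} for all $N$.
\end{proof}

\section{Equations with a nontrivial quasilinear part}
\begin{theorem}\label{fokas}
Suppose that the set of points where at least one of $c_2,c_3,\dots$ is nonzero is dense in $I$. If \eqref{eq} has one nontrivial symmetry, then it is integrable.
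\end{theorem}

Fix a point $u_*$ of this set with $f'''(u_*)\ne0$, and normalize $X,Y$ as in \eqref{norm}. By Lemma \ref{low} their linear parts have the symbols
\[
\phi=c\,\xi^m+\dots,\qquad\psi=\tilde c\,\xi^{2m-1}+\dots,\qquad c\tilde c\ne0 .
\]

\begin{lemma}
We have $m=2$ or $m=3$.
\end{lemma}
\begin{proof}
Put $\theta=G_2^{(2m-1)}/G_2^{(m)}$ and $\gamma=\tilde c/c^2$. We have $X^0_2=2e_1$ and $Y^0_3=6e_1$, and \eqref{quad} gives $Y^0_2=2c\gamma e_1\theta$. So \eqref{cub} becomes
\[
3G_3^{(m)}+2\gamma\sum_{\rm cyclic}(\xi_1+\xi_2)\bigl(\theta(\xi_1+\xi_2,\xi_3)-\theta(\xi_1,\xi_2)\bigr)=0 .
\]
Since $\theta(\xi,0)=\frac{2m-1}{m}\xi^{m-1}$, setting $\xi_3=0$ gives $2\gamma=3m/(2m-1)$.

Now evaluate at $(1,1,1)$. With $\alpha=3^{m-1}-1$ and $\beta=2^{m-1}-1$ we have
\[
G_3^{(m)}=-3\alpha,\qquad\theta(2,1)-\theta(1,1)=\frac{3\alpha(\alpha-\beta)}{3\alpha-2\beta}.
\]
Hence $(2m-1)(3\alpha-2\beta)=6m(\alpha-\beta)$, that is, $3^m-3=(m+1)(2^m-2)$. This is false for $m\ge4$, where $3^m>(m+1)2^m$.
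\end{proof}

\begin{lemma}\label{notodd}
Let $m=3$, and suppose that $\phi$ and $\psi$ are not both odd. Then $G_3^\phi\nmid G_3^\psi$, and $G_2^\phi$ divides $e_2X_2$.
\end{lemma}
\begin{proof}
If $G_3^\psi=\theta G_3^\phi$, then $\theta=\frac{5\tilde c}{3c}(e_1^2-e_2)+\dots$ by \eqref{newton}, and
\[
\psi(\xi)+\psi(-\xi)=\theta(\xi,-\xi,\eta)\bigl(\phi(\xi)+\phi(-\xi)\bigr).
\]
As $\theta(\xi,-\xi,\eta)$ depends on $\eta$, both $\phi$ and $\psi$ would be odd.

For the second claim write $G_2^\phi=e_2\pi$, where $\pi=-3ce_1+\dots$. The equation $\pi=0$ defines a smooth formal arc $\xi_1=t$, $\xi_2=-t+O(t^2)$. Put $\xi_0=\xi_1+\xi_2=O(t^2)$, and let $\alpha,\beta\in\R[[t]]$ be the restrictions of $X_2,Y_2$ to the arc. We have to show that $\alpha=0$. Suppose that $\alpha\ne0$. By the identity
\begin{equation}\label{XY}
G_2^\phi Y_2=G_2^\psi X_2,
\end{equation}
$G_2^\psi$ also vanishes on the arc. Hence $\xi_0\ne0$, for otherwise $\phi$ and $\psi$ would be odd.

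Differentiating \eqref{XY} with respect to $\xi_1$ and $\xi_2$ and restricting to the arc, we see that
\[
\sigma=\beta\,\phi'(\xi_i)-\alpha\,\psi'(\xi_i)
\]
is the same for $i=0,1,2$. Differentiating \eqref{XY} with respect to $\xi_2$ at $\xi_2=0$, we obtain
\[
X_2(\xi,0)=\rho(\xi)\phi'(\xi),\qquad Y_2(\xi,0)=\rho(\xi)\psi'(\xi)
\]
for a Laurent series $\rho$. It has a simple pole, because $X_2(\xi,0)=2\xi+\dots$. For $\xi_3=0$ and $(\xi_1,\xi_2)$ on the arc, the equation $[X,Y]_3=0$ now reads
\[
\sigma\,\bigl(\rho(\xi_1)+\rho(\xi_2)-\rho(\xi_0)\bigr)=0 .
\]
The term $\rho(\xi_0)$ has a pole of order $\ge2$ in $t$ and the other two have simple poles, so $\sigma=0$. Then $\psi'/\phi'$ takes the same value $\beta/\alpha$ at $\xi_1$ and at $\xi_0$. But these values have orders $2$ and $\ge4$ in $t$, a contradiction.
\end{proof}

\begin{lemma}\label{extend}
For every odd series $\zeta(\xi)$ there is a formal series $Z$ without constant term such that $Z_1=\zeta$ and $[X,Z]=0$.
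\end{lemma}
\begin{proof}
Let $n\ge2$. Suppose that $Z$ has been constructed in lengths $<n$, so that $[X,Z]$ and $[Y,Z]$ vanish in lengths $<n$. Put $R=[X,Z]_n$. The Jacobi identity gives
\[
G_n^\phi\,[Y,Z]_n=G_n^\psi R .
\]
If $G_n^\phi$ divides $R$, adding the term $Z_n=-R/G_n^\phi$ makes both brackets vanish in length $n$. So it suffices to prove this divisibility.

For $n\ge m$ the series $G_n^\phi$ contains the linear term $e_m$ with a nonzero coefficient, so it is prime in $\Lambda_n$. It therefore divides $R$ unless it divides $G_n^\psi$. For $n>m$ the latter is excluded by the terms of lowest degree, see \eqref{newton}.

For $n=2$ we have $R=-G_2^\zeta X_2$, and $e_2\mid G_2^\zeta$. This settles the case $m=2$, where $G_2^\phi$ is $e_2$ times a unit. If $m=3$ and $\phi,\psi$ are not both odd, Lemma \ref{notodd} settles $n=2$ and $n=3$.

It remains to treat $n=2,3$ when $m=3$ and $\phi,\psi$ are odd. Then, up to units,
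\[
G_2^\phi=\xi_1\xi_2(\xi_1+\xi_2),\qquad G_3^\phi=(\xi_1+\xi_2)(\xi_1+\xi_3)(\xi_2+\xi_3).
\]
So $\theta_\zeta=G_2^\zeta/G_2^\phi$ is a power series, and $Z_2=\theta_\zeta X_2$. By oddness $\theta_\zeta(\xi+\eta,-\xi)=\theta_\zeta(\xi,\eta)$. Hence, for $n=3$, only one term of the cyclic sum in \eqref{cub} survives at $(\xi,-\xi,\eta)$:
\[
R(\xi,-\xi,\eta)=X_2(\xi,-\xi)\,X_2(0,\eta)\bigl(\theta_\zeta(0,\eta)-\theta_\zeta(\xi,-\xi)\bigr).
\]
For $\zeta=\psi$ this vanishes, since $[X,Y]=0$. In that case the last two factors begin with $2\eta$ and $\frac{5\tilde c}{3c}(\eta^2-\xi^2)$, so $X_2(\xi,-\xi)=0$. Thus $R(\xi,-\xi,\eta)=0$ for every odd $\zeta$. Being symmetric, $R$ is divisible by $G_3^\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fokas}]
The series $Z$ of Lemma \ref{extend} have no terms of degree zero, because $[vv_1,g(v)]=-g(v)v_1$. So they are symmetries of the form \eqref{sym} with $f\in\R[[v]]$. They span an infinite-dimensional space and are determined by their leading terms. Hence the Taylor expansion of each operator $\mathcal L_i$ of Lemma \ref{ode} has an infinite-dimensional kernel in $\R[[v]]$, and must be zero. The coefficients of the $\mathcal L_i$ thus vanish at a dense set of points $u_*$, hence identically.
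\end{proof}

\section{Quasi-Miura transformations and counterexamples}
We now show that the hypothesis on the quasilinear part in Theorem \ref{fokas} cannot be dropped, and that a linear loss of orders in Theorem \ref{main} cannot be avoided.

\begin{theorem}\label{counter}
Let $\mathcal L$ be a monic linear ordinary differential operator on $I$, with smooth coefficients, that annihilates $1,u,u^2$. There is a conservation law $u_t=X=\d_x(u^2+O(\e))$, with $c_j=0$ for all $j\ge2$, such that $\Sigma(X)=\ker\mathcal L$.
\end{theorem}

For example, $\mathcal L=\d_u^4$ gives a law with exactly one symmetry, up to a factor and to linear combinations of $X$ and $u_x$.

\begin{theorem}\label{delay}
For every $M\ge1$ there are currents $\Omega_f=f+O(\e)$, $f\in C^\infty(I)$, whose flows commute pairwise up to the order $2M+\lfloor M/4\rfloor$, with
\[
\Omega_{u^2}=u^2+\e u_x+2(3M-1)\,\e^{2M}u_{xx}^M+O(\e^{2M+1}).
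\]
\end{theorem}

The normal form of this current has $a=1$ and differs from the Burgers current at the order $k=2M$. So, for even $k$, commutativity up to the order $\lfloor9k/8\rfloor$ does not determine the normal form up to the order $k$.

In both proofs we conjugate a known hierarchy by a transformation with poles at $u_1=0$, chosen so that the poles cancel in the flows we want to keep.

\subsection{Cancellation of poles}
For $\alpha\in\A[u_1^{-1}]$ put
\[
\delta_f\alpha=\{\alpha,f\}=\sum_{s\ge1}\bigl(\d_x^{s+1}f-f'u_{s+1}\bigr)\frac{\d\alpha}{\d u_s}.
\]
If $U(z)=\sum_{s\ge1}u_sz^s/s!$, Taylor's formula gives $\delta_fU=(f'(u+U)-f'(u))\,\d_zU$. Hence
\[
\delta_f=\sum_{j\ge1}f^{(j+1)}(u)E_j,\qquad\text{where}\quad E_jU=\frac{U^j}{j!}\,\d_zU .
\]
The $E_j$ are $C^\infty(I)$-linear derivations of degree one, and only finitely many of them act nontrivially on a given element. They commute, because $\{f,g\}=0$. Since $E_1u_1=u_1^2$ and $E_ju_1=0$ for $j>1$, they act on the space of polar parts $\mathcal P=\A[u_1^{-1}]/\A$ without raising the order of the pole. On the coefficient of the highest pole they act as the derivations of
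\[
\mathcal B=C^\infty(I)[u_2^{\pm1},u_3,u_4,\dots]
\]
obtained by setting $u_1=0$, which we denote by the same letters. In $\mathcal B$ the element $E_ju_s$ is a polynomial in $u_2,\dots,u_{s-1}$. It vanishes for $s\le2j$, and it is a nonzero constant times $u_2^{j+1}$ for $s=2j+1$. So the elements $t_j=u_{2j+1}/E_ju_{2j+1}\in\mathcal B$, of degree $-1$, satisfy
\begin{equation}\label{slice}
E_jt_j=1,\qquad E_it_j=0\quad(i>j).
\end{equation}

Define the \emph{height} by $\hgt u_s=3-s$ for $s\ge1$, the coefficients having height zero. We write $\hgt\alpha\ge p$ if all the monomials of $\alpha$ have height $\ge p$. For polar parts this refers to the monomials with a negative power of $u_1$. The derivation $E_j$ raises the height by $3j-1$, and $\hgt t_j=1-3j$. Since $\d_x$ lowers the height by at most $1$, and $\d/\d u_s$ by at most $3-s$,
\begin{equation}\label{height}
\hgt\{\alpha,\beta\}\ge\hgt\alpha+\hgt\beta-4 .
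\end{equation}
The only variable of $\mathcal B$ with positive height is $u_2$. Therefore \emph{an element of $\mathcal B$ of height $\ge0$ contains no negative powers of $u_2$}.

Fix $1\le r\le\infty$ and derivations
\[
\nabla_j=E_j+\sum_{l>r}h_{jl}(u)E_l,\qquad1\le j\le r,
\]
where $\nabla_j=E_j$ if $r=\infty$. A \emph{cocycle} is a sequence $(\gamma_j)_{j\le r}$ of elements of the same degree, finitely many of them nonzero, with $\nabla_i\gamma_j=\nabla_j\gamma_i$. It has \emph{level} $\ge p$ if $\hgt\gamma_j\ge p+3j-1$ for all $j$. A \emph{primitive} of it is an element $q$, of degree one less, with $\nabla_jq=\gamma_j$ for all $j$.

\begin{lemma}\label{poinc}
\begin{enumerate}
\item A cocycle in $\mathcal B$ of level $\ge p$ has a primitive of height $\ge p$. If $r<\infty$ and the cocycle involves only $u_2,\dots,u_{2r+2}$, the primitive can be chosen with the same property.
\item If $p\ge-2$, a cocycle in $\mathcal P$ of level $\ge p$ has a primitive in $\mathcal P$ of height $\ge p$.
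\end{enumerate}
\end{lemma}
\begin{proof}
On $\mathcal B$ the $\nabla_j$ annihilate $u_2$ and are triangular, hence locally nilpotent. They satisfy \eqref{slice} as well. The usual integration operator
\[
\mathcal I_j=\sum_{n\ge0}\frac{(-1)^n}{(n+1)!}\,t_j^{n+1}\nabla_j^n
\]
satisfies $\nabla_j\mathcal I_j=1$, commutes with $\nabla_i$ for $i>j$, and lowers the height by at most $3j-1$. Let $j$ be the largest index with $\gamma_j\ne0$. Then $\nabla_i\gamma_j=0$ for $i>j$. Subtracting $(\nabla_i\mathcal I_j\gamma_j)_i$ thus leaves a cocycle of level $\ge p$ that vanishes from the index $j$ on. Induction gives the first part.

For the second part let $s\ge1$ be the highest order of a pole of the $\gamma_j$. The coefficients of $u_1^{-s}$ form a cocycle in $\mathcal B$ of level $\ge p+2s$. It has a primitive $q$ of height $\ge p+2s\ge0$, so $q\in\A$. Subtracting $(\nabla_j(u_1^{-s}q))_j$ lowers $s$ and keeps the level $\ge p$. We conclude by induction on $s$.
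\end{proof}

Let $K_f$ be one of the hierarchies of Theorem \ref{exist}. Let $q\in\e\A[u_1^{-1}][[\e]]$, with the coefficient of $\e^k$ of degree $k-1$. The currents
\begin{equation}\label{conj}
\Omega_f=K_f+\{q,K_f\}+\tfrac12\{q,\{q,K_f\}\}+\dots
\end{equation}
satisfy $\{\Omega_f,\Omega_g\}=0$, $\Omega_1=1$ and $\Omega_u=u$, but they may have poles. Suppose that for all $f$ in a space $V$ there are no poles below the order $\e^k$, and let $\gamma(f)\in\mathcal P$ be the polar part at the order $\e^k$. The coefficient of $\e^k$ in $\{\Omega_f,\Omega_g\}$ gives
\begin{equation}\label{closed}
\delta_g\gamma(f)=\delta_f\gamma(g),\qquad f,g\in V.
\end{equation}
Adding $\e^k\alpha$ to $q$ adds $\delta_f\alpha$ to $\gamma(f)$ and does not change the lower orders.

\subsection{Proof of Theorem \ref{counter}}
Let $\mathcal L$ have order $r+2\ge3$, and let $V=\ker\mathcal L$. Differentiating the equation $\mathcal Lf=0$, we find functions $h_{jl}$ such that $f^{(l+1)}=\sum_{j=1}^rh_{jl}f^{(j+1)}$ for $f\in V$ and $l>r$. We use them to define the $\nabla_j$. For an arbitrary function $f$,
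\begin{equation}\label{split}
\delta_f=\sum_{j=1}^rf^{(j+1)}\nabla_j+(\mathcal Lf)E_{r+1}+(\text{a combination of the }E_l,\ l>r+1),
\end{equation}
and for $f\in V$ only the first sum remains.

The cocycle $(\nabla_jt_{r+1})_j$ in $\mathcal B$ involves only $u_2,\dots,u_{2r+2}$. Subtracting from $t_{r+1}$ the primitive given by Lemma \ref{poinc}, we obtain $J\in\mathcal B$, of degree $-1$ and height $\ge-3r-2$, with
\[
\nabla_jJ=0\quad(j\le r),\qquad E_{r+1}J=1,\qquad E_lJ=0\quad(l>r+1).
\]
Put $M=6r+5$ and $p=3r+1$. Then $u_2^MJ\in\A$, and $q_1=u_2^MJ/u_1$ has degree $2M-2$ and height $\ge p$. By \eqref{split},
\begin{equation}\label{seed}
\delta_fq_1\equiv(\mathcal Lf)\,\frac{u_2^M}{u_1}\pmod{\A}.
\end{equation}

We take $a=0$, so that $K_f=f$, and look for $q=\sum_{n\ge1}\e^{n\kappa}q_n$, with $\kappa=2M-1$ and $\hgt q_n\ge p$, such that $\Omega_f$ has no poles for $f\in V$. At the order $\e^\kappa$ this holds by \eqref{seed}.

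Suppose that $q_1,\dots,q_{n-1}$ have been chosen, where $n\ge2$, and set $q_n=0$ for the moment. The coefficient of $\e^{n\kappa}$ in \eqref{conj} consists of iterated brackets containing at least two of the $q_i$. The innermost one is $\delta_fq_i$, of height $\ge p+2$. By \eqref{height} each further bracket adds at least $p-4\ge0$. Hence
\[
\hgt\gamma(f)\ge2p-2=p+3r-1 .
\]
Let $1,u,f_1,\dots,f_r$ be a basis of $V$. The matrix $(f_i^{(j+1)})_{i,j=1}^r$ is invertible on $I$, since its determinant is the Wronskian of this basis. As $\gamma(1)=\gamma(u)=0$, there are $\gamma_j\in\mathcal P$ with $\gamma(f)=\sum_{j=1}^rf^{(j+1)}\gamma_j$ for all $f\in V$. By \eqref{closed} they form a cocycle, and its level is $\ge p$. Lemma \ref{poinc} provides $q_n$ of height $\ge p$ with $\delta_fq_n=-\gamma(f)$ in $\mathcal P$. This completes the induction.

Put $X=\d_x\Omega_{u^2}$. Then $V\subset\Sigma(X)$. The current $\Omega_{u^2}-u^2$ has height $>2$, so it contains no linear monomial $u_s$, and all the $c_j$ with $j\ge2$ vanish.

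Conversely, let $Y$ be a symmetry of $X$ with leading term $f'u_1$. The series $Y-\d_x\Omega_f$ has coefficients in $\A[u_1^{-1}]$, is $O(\e)$, and commutes with $X$. By Lemma \ref{lead} it is zero. Thus $\d_x\delta_fq_1\in\A$. By \eqref{seed} the coefficient of $u_1^{-2}$ in this expression is $-(\mathcal Lf)u_2^{M+1}$, so $\mathcal Lf=0$. \qed

\subsection{Proof of Theorem \ref{delay}}
We take $a=1$, $V=C^\infty(I)$ and $r=\infty$, and write $K_f=\sum_i\e^iK_{f,i}$. We regard the derivatives $f^{(l)}$ as further variables, of height $-3l$. Then \eqref{height} remains valid. The height of each variable is three times its weight in Theorem \ref{exist} minus four times its degree, so $\hgt K_{f,i}=-4i$.

We look for $q=\sum_{0\le i\le M/4}\e^{2M+i}q_i$ with $\hgt q_i\ge M-2-4i$. Start from $q_0=u_2^M/u_1$. Since $E_ju_2=0$ in $\mathcal B$, we have $\delta_fq_0\in\A$ for all $f$, and
\[
\delta_{u^2}q_0=2E_1q_0=2(3M-1)u_2^M .
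\]
Let $1\le i\le M/4$, and suppose that $q_0,\dots,q_{i-1}$ remove the poles below the order $2M+i$. As $2M+i<4M$, the polar part $\gamma(f)$ at this order is that of $\sum_{l<i}\{q_l,K_{f,i-l}\}$. By \eqref{height} its height is $\ge M-6-4i$. It is a linear differential expression in $f$ that vanishes for $f=1$ and $f=u$. So
\[
\gamma(f)=\sum_{j\ge1}f^{(j+1)}\gamma_j,\qquad\hgt\gamma_j\ge(M-2-4i)+3j-1 .
\]
By \eqref{closed} the $\gamma_j$ form a cocycle. Its level is at least $M-2-4i\ge-2$, so Lemma \ref{poinc} provides $q_i$. Truncating the currents \eqref{conj} after the order $2M+\lfloor M/4\rfloor$ proves the theorem. \qed

\end{document}
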